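\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathsf{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathfrak{N}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

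\begin{document}

\begin{abstract}
We study which Coxeter diagrams force a model-theoretically tame geometry to be algebraic. Every diagram that is the type of a thick building is the type of a superstable building with strongly minimal panels. This building can be chosen to interpret no infinite group if and only if the diagram has no irreducible spherical subdiagram of rank $3$. A triangle-free diagram with finite labels is the type of a geometry of finite Morley rank, with infinite panels and no interpretable infinite group, if and only if it does not contain $A_3$. In particular there are such geometries of the spherical types $B_3$, $H_3$ and $F_4$.
\end{abstract}

\title[On the Model Theory of Exotic Incidence Structures]{On the Model Theory of Exotic Incidence Structures: The Case of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

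Incidence geometry is flexible in rank $2$ and can be rigid from rank $3$ on. Hall \cite{hall} built projective planes by free completion, and Tits \cite{tits77} did the same for generalised $m$-gons, whereas a projective space of dimension $3$ always comes from a division ring. In this paper we locate the boundary between these two behaviours for geometries that are tame in the sense of stability theory.

In rank $2$ the picture is well understood. Free projective planes and free generalised polygons have strictly stable theories, by work of Hyttinen and Paolini \cite{HP} and of Ammer and Tent \cite{AT}. Paolini and Quadrellaro \cite{PQ} placed these results in an axiomatic framework for open incidence structures, based on Hrushovski constructions. The collapsed form of these constructions gives much tamer objects. Baldwin \cite{baldwin} found an almost strongly minimal projective plane interpreting no infinite group, and Debonis and Nesin \cite{DN} (for odd $m$) and Tent \cite{tent} (for all $m$) found almost strongly minimal generalised $m$-gons.

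The authors of \cite{PQ} name arbitrary rank, and especially buildings, as the next step. Here the combinatorial existence theory is available. Ronan \cite{ronan86} and Ronan and Tits \cite{RT} construct buildings of very general types, and Struyve \cite{struyve} gives a free construction of geometries of every type without $A_3$. Ronan's construction is used in \cite{PQ2} to prove Borel completeness. On the side of stability theory, the results known to us concern special diagrams. Right-angled buildings with infinite panels are $\omega$-stable \cite{BMZ,tent14}. Irreducible spherical buildings of rank at least $3$ and finite Morley rank are algebraic \cite{KTV}. Closest to the present work, M\"uller and Tent \cite{MT} construct almost strongly minimal geometries of rank $3$ whose diagram has labels $2,n,n$, with $n\geq 6$.

Two questions arise for an arbitrary diagram: does it carry a tame geometry at all, and if so, does it force an infinite group to be present? Our answer is the following. Diagrams have finitely many vertices, and the terminology is fixed in Section~\ref{sec:prelim}.

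\begin{theorem*}
Let $\M$ be a Coxeter diagram.
\begin{enumerate}[(1)]
\item There is a superstable building of type $\M$ with strongly minimal panels if and only if $\M$ does not contain $H_3$.
\item There is such a building interpreting no infinite group if and only if $\M$ contains none of $A_3$, $B_3$, $H_3$.
\item Suppose that $\M$ is triangle-free and has finite labels. There is a geometry of type $\M$ of finite Morley rank, with strongly minimal panels and interpreting no infinite group, if and only if $\M$ does not contain $A_3$.
\end{enumerate}
\end{theorem*}

The three conditions are necessary by classical theorems of Tits. The content of the theorem is that there is no further obstruction. By (1), superstability puts no restriction at all on the type of a thick building. Item (2) applies, for instance, to $\widetilde A_2$, $\widetilde C_2$, $\widetilde G_2$ and all Fuchsian types. Finite Morley rank cannot be required in (1) and (2), since a building with infinite panels and finite Morley rank is spherical. Item (3) applies to every spherical diagram. It shows that the algebraicity of buildings of types $B_3$ and $F_4$ does not extend to geometries of these types, and that $H_3$, which has no thick building, has a thick geometry of finite Morley rank.

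We now describe the method. A predimension for an entire geometry of higher rank has to account for incidences implied by other incidences, and for this reason the predimension of \cite{MT} is not submodular. We avoid the problem by carrying out the Hrushovski construction only in rank $2$, but in a relative form. We build a projective plane $\Pi$ together with bipartite graphs $\Gamma_m$ whose vertices are \emph{coloured} by the elements of $\Pi$. Every vertex has exactly one neighbour of each colour, and restricting the colours on the two sides to any two pencils of $\Pi$ leaves a generalised $m$-gon. These coloured polygons are the main new ingredient. The geometries in (3) are fibre products of them over the colours. The buildings in (1) and (2) are obtained from them through the blueprints of Ronan and Tits, using a transfer theorem (Theorem~\ref{transfer}) that holds for every blueprint definable in a strongly minimal set.

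Several ideas are borrowed. The predimension on $\Pi$ is Baldwin's, and over two pencils ours reduces to that of \cite{tent}. The collapse follows Hrushovski \cite{hru93}, in the form presented in \cite[\S10.4]{TZ} and \cite{MT}. In our geometries all elements of commuting types are incident, a device already used in \cite{struyve}.

We also point out the limits of the results. Our buildings are not the free ones, and we say nothing about the theories of the latter. In contrast with \cite{MT}, we make no claim about ampleness. Finally, (3) is proved for all diagrams with finite labels whose edges labelled $3$ are pairwise disjoint, but we leave open the other diagrams without $A_3$, all of which contain triangles.

Section~\ref{sec:prelim} collects the definitions and the results quoted from the literature. Section~\ref{sec:general} constructs the coloured polygons and proves the transfer theorem. Section~\ref{sec:app} derives the three parts of the Main Theorem.

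\section{Preliminaries and notations}\label{sec:prelim}

\begin{notation}
A \emph{Coxeter diagram} $\M=(m_{ij})$ on a finite set $I$ assigns a label $m_{ij}\in\{2,3,\dots,\infty\}$ to each unordered pair of distinct indices. Its \emph{edges} are the pairs with $m_{ij}\geq3$, and an edge is \emph{simple} if $m_{ij}=3$. We say that $\M$ \emph{contains} $A_3$, $B_3$ or $H_3$ if three of its vertices span the labels $2,3,m$ with $m=3$, $4$ or $5$ respectively. These are the irreducible spherical diagrams of rank $3$. The Coxeter group of $\M$ is denoted by $W$.
\end{notation}

\begin{definition}
A \emph{generalised $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$. A \emph{geometry of type $\M$} is a residually connected incidence geometry over $I$ in which every residue of cotype $\{i,j\}$ is a generalised $m_{ij}$-gon. Its \emph{panels} are its residues of rank $1$. A building of type $\M$ is viewed as a first-order structure on its set of chambers, with the equivalence relations of $i$-adjacency. Their classes are its \emph{panels}.
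\end{definition}

When we say that a structure interprets no infinite group, we mean that no model of its theory does so, even with parameters.

\begin{fact}[Tits \cite{tits74,tits77,tits81}]\label{tits}
There is no thick building of type $H_3$. The projective planes occurring as residues of a thick building of type $A_3$ or $B_3$ are Moufang. Every geometry of type $A_3$ is a building.
\end{fact}

\begin{remark}\label{necessity}
An infinite Moufang plane interprets the additive group of its coordinate ring. So Fact~\ref{tits} gives the three ``only if'' statements of the Main Theorem, using only that the panels are infinite.
\end{remark}

\begin{definition}
Let $K$ be a set. A \emph{labelling} of a building by $K$, based at a chamber $c_0$, consists of a bijection $K\to P\setminus\{\mathrm{proj}_P\,c_0\}$ for each panel $P$. A \emph{blueprint} of type $\M$ over $K$ consists of a labelled generalised $m_{ij}$-gon $\Delta_{ij}$ for each pair $\{i,j\}$ (a tree if $m_{ij}=\infty$). A labelled building \emph{realises} the blueprint if each of its $\{i,j\}$-residues $R$, based at $\mathrm{proj}_R\,c_0$, is isomorphic to $\Delta_{ij}$ as a labelled building. For $m_{ij}=2$ we always take $\Delta_{ij}$ to be the product of two labelled panels.
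\end{definition}

\begin{fact}[{\cite{RT}, \cite[Ch.~7]{ronan}}]\label{blueprints}
A blueprint is realised by a building if its restriction to each spherical subdiagram of rank $3$ is. For a reducible subdiagram this condition holds automatically, by taking a direct product.
\end{fact}

The pregeometry of a strongly minimal set is \emph{flat} if, for all closed sets $E_1,\dots,E_n$ of finite dimension,
\[\sum_{s\subseteq\{1,\dots,n\}}(-1)^{|s|}\dim E_s\leq0,\]
where $E_s=\bigcap_{i\in s}E_i$ for $s\neq\emptyset$ and $E_\emptyset=\bigcup_iE_i$. A strongly minimal theory has the \emph{definable multiplicity property} (DMP) if Morley rank and degree are definable in families. Rank is always definable, so it is enough that every type over a model contain a formula $\psi(\bar x,\bar a)$ of the same rank, such that all the instances $\psi(\bar x,\bar a')$ of this rank have degree $1$.

\begin{fact}[Hrushovski]\label{hrushovski}\
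\begin{enumerate}[(1)]
\item A saturated strongly minimal set with flat pregeometry interprets no infinite group \cite[\S4.2]{hru93}.
\item Two strongly minimal theories with the DMP, in disjoint countable languages, have a common strongly minimal expansion to the union of the languages. Algebraically closed fields have the DMP \cite{hru92}.
\end{enumerate}
\end{fact}

\section{The general framework}\label{sec:general}

Fix a finite non-empty set $\Lambda$ of integers $m\geq4$. Sections~\ref{sub:fin}--\ref{sub:sm} construct the coloured $m$-gons for $m\in\Lambda$. Section~\ref{sub:blue} is independent of them and treats definable blueprints.

\subsection{Finitary conditions}\label{sub:fin}

\begin{definition}
A \emph{configuration} $A$ is the disjoint union of a bipartite graph $\Pi(A)$, whose vertices are called points and lines, and of bipartite graphs $\Gamma_m(A)$ for $m\in\Lambda$, with sides $0$ and $1$. It comes with a \emph{colouring} $\chi\colon\bigcup_m\Gamma_m(A)\to\Pi(A)$, which is an arbitrary map on vertices. A \emph{subconfiguration} is a subset closed under $\chi$, with the induced structure.
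\end{definition}

Give weight $2$ to the vertices of $\Pi$, weight $1$ to its edges, and weight $m-2$ to both the vertices and the edges of $\Gamma_m$. Let $\wt(Y)$ be the total weight of a finite set $Y$ of vertices. If $A$ and $A\cup Y$ are configurations, with $Y$ finite and disjoint from $A$, put
\[\delta(Y/A)=\wt(Y)-(\text{total weight of the edges of $A\cup Y$ that meet $Y$}).\]
This notation always presupposes that $A\cup Y$ is closed under $\chi$. Subconfigurations are closed under unions and intersections, and $\delta$ is submodular. In particular $\delta(Y/A)$ can only decrease when $A$ grows.

\begin{definition}
We say that $A$ is \emph{strong} in $B$, and write $A\leq B$, if $\delta(Y/A)\geq0$ for all finite $Y\subseteq B\setminus A$. For finite non-empty $Y$, we say that $A\cup Y$ is a \emph{minimal $0$-extension} of $A$ if $\delta(Y/A)=0$ and $\delta(Y'/A)>0$ whenever $\emptyset\neq Y'\subsetneq Y$. Its \emph{base} is the smallest subconfiguration of $A$ containing all the neighbours and all the colours of elements of $Y$ that lie in $A$. We call $(F,X)$ a \emph{good pair} if $F\cup X$ is a minimal $0$-extension of $F$ with base $F$.
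\end{definition}

The equation $\delta(X/F)=0$ bounds the number of edges meeting $X$. So there are only finitely many good pairs with $|X|$ bounded, up to isomorphism.

A set of vertices of $\Pi(A)$ is \emph{aligned} if it has a common neighbour in $A$, or consists of two points, or consists of two lines. A cycle in $\Gamma_m(A)$ is \emph{forbidden} if it has length less than $2m$ and, for $i=0,1$, the set of colours of its vertices on side $i$ is aligned.

Let $A_0$ be the following configuration. The graph $\Pi(A_0)$ is an $8$-cycle, in which we fix a line $o$ and a point $e$ on $o$. Each $\Gamma_m(A_0)$ is a single vertex $g_m$ of colour $e$, on side $0$. For finite $F$ put
\[\mu(F)=2\wt(F)+|A_0|+2\max\Lambda.\]

\begin{context}\label{context}
Let $\KK$ be the class of configurations $A$, finite or infinite, such that:
\begin{enumerate}[(K1)]
\item $\Pi(A)$ has no $4$-cycle;
\item no vertex of a $\Gamma_m(A)$ has two neighbours of the same colour;
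\item there is no forbidden cycle;
\item $A_0\leq A$;
\item for each good pair $(F,X)$ with $F\subseteq A$, there are at most $\mu(F)$ pairwise disjoint copies of $X$ over $F$ in $A$.
\end{enumerate}
The elements of $A_0$ are named by constants, so that $\KK$ is a universal class.
\end{context}

\begin{lemma}\label{copies}
Let $S\leq E$, let $(F,X)$ be a good pair with $F\subseteq E$, and let $X_1,\dots,X_r$ be disjoint copies of $X$ over $F$ in $E$.
\begin{enumerate}[(a)]
\item If $F\subseteq S$, then each $X_j$ is contained in $S$ or disjoint from $S$.
\item If $F\not\subseteq S$, then each $X_j$ contained in $S$ has an edge to $F\setminus S$, and at most $\wt(F)$ of the $X_j$ meet $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $r_1$ copies meet $S$ without being contained in it, and that $r_2$ copies lie in $S$ and have an edge to $F\setminus S$. A copy of the first kind satisfies $\delta(X_j\setminus S\,/\,F\cup(X_j\cap S))\leq-1$. Adding to $S$ first $F$ and then these copies, we get $0\leq\wt(F\setminus S)-r_1-r_2$. This proves (a). If $X_j\subseteq S$ has no edge to $F\setminus S$, then its neighbours in $F$ and all the relevant colours lie in $S$, and so does its base $F$. This proves (b).
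\end{proof}

\subsection{Amalgamation}

For $A=B\cap C$, the \emph{free amalgam} $B\otimes_AC$ is the union of $B$ and $C$ with no additional edges.

\begin{proposition}\label{amalgam}
Let $A,B,C\in\KK$ with $A=B\cap C$. Suppose that $A\leq C$ and that $B=A\cup Y$ is a minimal $0$-extension of $A$. Then either $B\otimes_AC\in\KK$, or $C$ contains a copy of $Y$ over $A$.
\end{proposition}

\begin{proof}
Put $E=B\otimes_AC$. Both $B$ and $C$ are strong in $E$, so $E$ satisfies (K4). We show that a failure of any other condition produces the required copy. We use repeatedly that a non-empty $Y'\subseteq Y$ with $\delta(Y'/A)\leq0$ equals $Y$.

\smallskip\noindent\underline{Conditions (K1) and (K2)}.
A $4$-cycle in $\Pi(E)$ consists of vertices $y\in Y$ and $y'\in C\setminus A$ with two common neighbours in $A$. A failure of (K2) consists of vertices $y\in Y$ and $y'\in C\setminus A$ with a common neighbour in $A$ and the same colour, which then lies in $A$. In both cases $y$ and $y'$ have no further edges to $A$, as $A$ is strong on both sides. So $Y=\{y\}$, and $\{y'\}$ is a copy of it.

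\smallskip\noindent\underline{Condition (K3)}.
Assume that $E$ satisfies (K1) and (K2), and let $Z\subseteq\Gamma_m(E)$ be a forbidden cycle. Then $|Z|\leq2m-2$. Let $Q_i$ be the set of colours of $Z$ on side $i$. By (K2), $|Q_i|\geq2$. If $|Q_i|\geq3$, let $v_i$ be the common neighbour of $Q_i$ and put $L_i=Q_i\cup\{v_i\}$. Otherwise put $L_i=Q_i$.

A vertex of $\Pi(E)$ outside $C$ has at most two neighbours in $C$. So if $Z\subseteq C$, then $Z$ is already forbidden in $C$, and the same holds for $B$. Hence $Z$ meets both $Y$ and $C\setminus A$. Call a maximal arc of $Z$ with all its vertices in $Y$ a \emph{$B$-segment}, and define \emph{$C$-segments} in the same way with $C\setminus A$. Let $b,c\geq1$ be their numbers. Each segment is flanked by two distinct vertices of $A$, and $|Z\cap A|\geq b+c$.

Let $p_i$ and $q_i$ be the numbers of vertices of $Z$ on side $i$ that lie in $Y$ and in $C\setminus A$ respectively. Put $\beta_i=\delta(L_i\cap Y/A)$ and $\gamma_i=\delta(L_i\setminus B\,/A)$. A segment with $k$ vertices meets $k+1$ edges of $Z$. So strongness and submodularity give
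\begin{equation}\label{eq:segments}
b(m-2)\leq\beta_0+\beta_1,\qquad c(m-2)\leq\gamma_0+\gamma_1.
\end{equation}
We also need an observation, in which a segment is taken together with its two flanks:
\begin{enumerate}
\item[$(*)$] either it contains two vertices on side $i$ with distinct colours, or the segment is a single vertex on side $i$ whose colour is not in $A$.
\end{enumerate}
Indeed, by (K2) the first alternative can fail only for a single vertex $y$ on side $i$. If then $\chi(y)\in A$, we would have $\delta(\{y\}/A)\leq-(m-2)$.

Fix a side $i$. We distinguish four cases.

\smallskip\noindent\emph{Case 1: $|Q_i|\geq3$ and $v_i\in A$.} Each colour in $Q_i\setminus A$ has an edge to $v_i$. Hence $\beta_i\leq p_i$ and $\gamma_i\leq q_i$.

\smallskip\noindent\emph{Case 2: $|Q_i|\geq3$ and $v_i\notin A$.} Suppose $v_i\in Y$. Then $Q_i\subseteq B$, so $\gamma_i=0$. By $(*)$ applied to a $C$-segment, $v_i$ has two neighbours in $A$. Hence $\beta_i\leq p_i$. Symmetrically, if $v_i\in C\setminus A$ then $\beta_i=0$ and $\gamma_i\leq q_i$.

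\smallskip\noindent\emph{Case 3: $|Q_i|=2$ and $Q_i\subseteq A$.} Then $\beta_i=\gamma_i=0$.

\smallskip\noindent\emph{Case 4: $|Q_i|=2$ and $Q_i\not\subseteq A$.} If one colour lies in $Y$, then by $(*)$ every $C$-segment is a single vertex on side $i$ with colour in $C\setminus A$. The symmetric statement holds as well, so both conclusions hold. For a $B$-segment $\{y\}$ we have $0\leq\delta(\{y,\chi(y)\}/A)\leq2-(m-2)$. Thus $m=4$ and $Y=\{y,\chi(y)\}$, and the only edges from $Y$ to $A$ are the two edges of $Z$. The same description of the edges applies to a $C$-segment $\{y'\}$. The two colours alternate along $Z$, so $4$ divides $|Z|\leq6$. Therefore $y$ and $y'$ have the same flanks. Their colours are both points or both lines, so $\{y',\chi(y')\}$ is a copy of $Y$ over $A$.

\smallskip
We may now assume that Case 4 occurs on neither side. Then \eqref{eq:segments} yields
\[(b+c)(m-2)\leq\sum_i(\beta_i+\gamma_i)\leq\sum_i(p_i+q_i)\leq2m-2-(b+c).\]
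It follows that $b=c=1$ and that equality holds throughout. In particular $\beta_i=p_i$ and $\gamma_i=q_i$, the two segments have the same flanks, and each has $m-2\geq2$ vertices. So all the $\beta_i$ and $\gamma_i$ are positive, and both sides are in Case 1.

Each colour outside $A$ of a segment contributes at most $1$ to $\delta$, and the segment itself contributes at most $-(m-2)$. Hence its $m-2$ vertices have distinct colours outside $A$, and the only edges involved are those of $Z$ and those from the colours to $v_0$ or $v_1$. So $Y$ consists of the $B$-segment and its colours, and the $C$-segment with its colours is a copy of $Y$ over $A$.

\smallskip\noindent\underline{Condition (K5)}.
Let $(F,X)$ be a good pair with $r>\mu(F)$ disjoint copies $X_1,\dots,X_r$ in $E$. We apply Lemma~\ref{copies}. If $F$ lies in neither $B$ nor $C$, then $r\leq2\wt(F)$, a contradiction. If $F\subseteq B$ and $F\not\subseteq C$, then a copy not contained in $B$ lies in $C\setminus A$ and has an edge to $Y$, which is impossible. So all copies lie in $B$, contradicting $B\in\KK$.

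Thus $F\subseteq C$. Some copy, say $X_1$, is not contained in $C$. Then $X_1\subseteq Y$, so $X_1=Y$, and $F\subseteq A$ is the base of $Y$. The other copies lie in $C$. Since $B\in\KK$, one of them is not contained in $A$, and is therefore disjoint from $A$. As $A\leq C$, it has no edges to $A\setminus F$. So it is a copy of $Y$ over $A$.
\end{proof}

\subsection{The theory $T_\Lambda$}

In a member of $\KK$, let $D$ denote the set of points on the line $o$.

\begin{definition}
We write $N\models T_\Lambda$ if $N\in\KK$, the set $D$ is infinite in $N$, and no minimal $0$-extension of $N$ belongs to $\KK$.
\end{definition}

\begin{lemma}\label{elementary}
$T_\Lambda$ is a consistent first-order theory.
\end{lemma}

\begin{proof}
Let $N\in\KK$, and let $E=N\cup X$ be a minimal $0$-extension with base $F$. Suppose that a good pair $(F',X')$ violates (K5) in $E$. By Lemma~\ref{copies}, whether or not $F'\subseteq N$, some copy of $X'$ lies in $X$. So only finitely many good pairs have to be checked. Conditions (K1)--(K3) exclude finitely many finite patterns, and (K4) is automatic. For a fixed isomorphism type of $(F,X)$, the statement $E\notin\KK$ is thus a first-order property of $F$ in $N$.

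Add infinitely many points to $A_0$, each incident only with $o$. Such a point cannot belong to the second member of a good pair, because removing it would lower $\delta$. As $\mu\geq|A_0|$, the resulting configuration is in $\KK$. Starting from it, form a countable chain in which each good pair over each finite subconfiguration is considered infinitely often, and a new copy is added freely whenever the result lies in $\KK$. Suppose that the union had a minimal $0$-extension in $\KK$. Then infinitely many copies of it would have been added, against (K5).
\end{proof}

For vertices $v,w$ of $\Pi$, let $\Gamma_m(v,w)$ be the subgraph of $\Gamma_m$ induced on the vertices of side $0$ whose colour is adjacent to $v$ and the vertices of side $1$ whose colour is adjacent to $w$.

\begin{theorem}\label{polygons}
The following hold in every $N\models T_\Lambda$, for every $m\in\Lambda$.
\begin{enumerate}[(1)]
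\item $\Pi$ is an infinite projective plane.
\item Each vertex of $\Gamma_m$ has exactly one neighbour of each colour in $\Pi$.
\item For all $v,w\in\Pi$, the graph $\Gamma_m(v,w)$ is a generalised $m$-gon.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider three kinds of extension $E=N\cup X$.
\begin{enumerate}[(i)]
\item Given two points, or two lines, without a common neighbour, add one.
\item Given $x\in\Gamma_m$ with no neighbour of colour $c$, add one.
\item Given $x,y\in\Gamma_m(v,w)$ at distance greater than $m-1$ in this graph, on equal sides if $m$ is odd and on different sides if $m$ is even, join them by a path with $m-2$ new vertices. Give each new vertex its own new colour, adjacent only to $v$ for side $0$ and only to $w$ for side $1$.
\end{enumerate}
Each is a minimal $0$-extension. In (iii), the colours contribute $m-2$ and the path contributes $-(m-2)$, while a proper part of the path contributes at least $0$. We claim that $E\in\KK$ in all three cases.

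Conditions (K1), (K2) and (K4) are clear. No set of old colours becomes newly aligned, so a forbidden cycle $Z$ can only arise in (iii), and it contains the new path. It then has a new colour on each side, used only once. If one side of $Z$ has just two colours, they alternate, so $|Z|=4$ and $x,y$ are adjacent, which is false. Otherwise the common neighbours of the colours are $v$ and $w$. Then $Z$ lies in $\Gamma_m(v,w)$ and has length at least $(m-1)+(m+1)$. So (K3) holds.

Suppose that $(F',X')$ violates (K5). If $F'\not\subseteq N$, then by Lemma~\ref{copies} there are at most $\wt(F')+|X|\leq\mu(F')$ disjoint copies. So $F'\subseteq N$. One copy then equals $X$ and the others lie in $N$. This contradicts the hypothesis of (i), (ii) or (iii), and proves the claim.

Since $N\models T_\Lambda$, none of the three situations occurs. With (K1), (K2) and the quadrangle $\Pi(A_0)$, this gives (1) and (2). By (2), the graph $\Gamma_m(v,w)$ is non-empty with infinite valencies. It has no cycle shorter than $2m$, and any two vertices whose sides are as in (iii) are at distance at most $m-1$. Hence it has diameter $m$ and girth $2m$.
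\end{proof}

\subsection{Strong minimality and flatness}\label{sub:sm}

Let $\NN$ be a monster model of a completion of $T_\Lambda$. In this subsection all subconfigurations contain $A_0$. We write $\delta(A)$ for $\delta(A\setminus A_0/A_0)$. For finite $X$ let $d(X)$ be the minimum of $\delta(A)$ over the finite subconfigurations $A\supseteq X$.

We use the following standard consequences of submodularity \cite{hru93,BS}. Every finite set lies in a finite strong set, intersections of strong sets are strong, and $d(A)=\delta(A)$ for finite strong $A$. The operator $\cl(X)=\{y:d(y/X)=0\}$ is a finitary closure operator. A subconfiguration $S$ is \emph{closed} exactly when $\delta(Y/S)>0$ for all non-empty finite $Y$. The closure of a strong set is reached from it by a chain of minimal $0$-extensions. Since $d(x)\leq1$ for $x\in D$, the restriction of $\cl$ to $D$ is a pregeometry with dimension function $d$.

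\begin{lemma}\label{generation}
If $S$ is closed, then $S=\cl(S\cap D)$ and $S\subseteq\dcl(S\cap D)$. In particular $\NN=\dcl(D)$.
\end{lemma}

\begin{proof}
Closed sets are closed under joins and meets in $\Pi$, and under taking the neighbour of a given colour. It is enough to show that these operations generate $S$ from $A_0\cup(S\cap D)$.

The plane generated by $\Pi(A_0)$ has three non-collinear points off $o$. Any point $x\in S$ off $o$ is one of them, or is recovered from its projections to $o$ from two of them, and these projections lie in $S\cap D$. This accounts for $\Pi(S)$.

Let $x\in\Gamma_m(S)$. Its neighbour $x'$ of colour $e$ lies in $S\cap\Gamma_m(o,o)$. In $\Gamma_m(o,o)$ there is a path of length at most $m-1$ from $x'$ to either $g_m$ or the neighbour of $g_m$ of colour $e$. A maximal arc of this path outside $S$ would have $k\leq m-2$ vertices. Together with its colours it would have predimension at most $k-(m-2)\leq0$ over $S$, which is impossible. So $x$ is joined to $g_m$ by a path in $S$, and this path is determined by its colours.
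\end{proof}

\begin{lemma}\label{homogeneity}
If $A\leq\NN$ is finite, then $\cl(A)\subseteq\acl(A)$. Every isomorphism between small strong subconfigurations extends to an automorphism of $\NN$.
\end{lemma}

\begin{proof}
Each copy of a minimal $0$-extension of a strong set gives a strong set again. So two such copies are equal or disjoint by Lemma~\ref{copies}(a), and there are finitely many of them by (K5). This gives the first statement.

Let $f\colon A\to A'$ be an isomorphism of small strong sets, and let $A\cup Y\subseteq\NN$ be a minimal $0$-extension. Its free amalgam with $\NN$ along $f$ is a minimal $0$-extension of $\NN$, so it is not in $\KK$. By Proposition~\ref{amalgam}, $f$ extends to $A\cup Y$, and the image is strong. Iterating in both directions, $f$ extends to an isomorphism $\cl(A)\to\cl(A')$.

Next, let $S$ be closed and $x\in D\setminus S$. Then $\delta(\{x\}/S)=1$, so $S\cup\{x\}$ is strong and $o$ is the only neighbour of $x$ in $S$. Choose bases of $D$ over $\cl(A)$ and over $\cl(A')$. Both have cardinality $|\NN|$. Match them one element at a time, passing to closures after each step. By Lemma~\ref{generation}, the result is an automorphism.
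\end{proof}

\begin{theorem}\label{sm}
With the structure induced by $\NN$, the set $D$ is strongly minimal, has flat pregeometry and has the DMP. The structure $\NN$ is interpretable in $D$ and interprets no infinite group.
\end{theorem}

\begin{proof}
Let $A\leq\NN$ be finite. By Lemma~\ref{homogeneity}, the elements of $D\cap\cl(A)$ are algebraic over $A$, and all the other elements of $D$ are conjugate over $A$. So $D$ is strongly minimal. If $X\subseteq D$ is finite and $d$-independent, then $A_0\cup X$ is strong. It follows that $\cl$ and $\acl$ agree on $D$.

\smallskip\noindent\underline{Flatness}.
By Lemma~\ref{generation} we may work with closed subsets $E_1,\dots,E_n$ of $\NN$ of finite dimension. Choose a finite strong $F$ containing a basis of each $E_s$, and put $F_s=F\cap E_s$ for $s\neq\emptyset$. Then $F_s$ is strong, and $\delta(F_s)=d(E_s)$. Inclusion--exclusion counts the vertices of $\bigcup_iF_{\{i\}}$ exactly and can only undercount its edges. Hence
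\[d(E_\emptyset)\leq\delta\Bigl(\bigcup_iF_{\{i\}}\Bigr)\leq\sum_{s\neq\emptyset}(-1)^{|s|+1}d(E_s).\]

\smallskip\noindent\underline{The DMP}.
Let $N\prec\NN$ be small, so that $N$ is closed, and let $\bar x\in D^n$ have rank $k$ over $N$. Choose a finite $Y$ with $\bar x\subseteq N\cup Y$ and $\delta(Y/N)=k$. Choose a finite subconfiguration $F\subseteq N$ containing $\bar x\cap N$ and all the neighbours and colours of $Y$ in $N$. Let $\psi(\bar x',F')$ say that there is $Y'$ with $(F',Y',\bar x')\cong(F,Y,\bar x)$.

Suppose that $\psi(\bar x',F')$ holds with witness $Y'$, and let $N'\supseteq F'$ be a small model. Then
\[d(\bar x'/N')\leq\delta(Y'\setminus N'/N')\leq k-\delta(Y'\cap N'/F').\]
Because $N$ is closed, the last term is positive unless $Y'\cap N'=\emptyset$. So $\bar x'$ has rank at most $k$ over $N'$. If it has rank $k$, then $Y'$ is disjoint from $N'$, it has no edges to $N'\setminus F'$, and $N'\cup Y'$ is strong. By Lemma~\ref{homogeneity}, this determines $\tp(\bar x'/N')$. Thus every instance of $\psi$ of rank $k$ has degree $1$.

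\smallskip
The last assertion follows from Lemma~\ref{generation}, compactness and Fact~\ref{hrushovski}(1).
\end{proof}

\begin{remark}\label{pencils}
There are bijections from the set of neighbours of $v\in\Pi$ onto $D$ that are uniformly definable in $v$. Indeed, a composition of at most two perspectivities gives such a bijection, with data in the subplane generated by $v$ and $\Pi(A_0)$. This subplane lies in $\dcl(v)$, so compactness applies. For the vertices of $\Gamma_m(o,o)$, the colouring itself provides such bijections.
\end{remark}

\subsection{Definable blueprints}\label{sub:blue}

Let $\Delta$ be a building realising a blueprint over $K$, with base chamber $c_0$. Let $\tau(c)\in W$ be the Weyl distance from $c_0$ to $c$. If $c$ is the projection of $c_0$ on its $i$-panel, let $c\cdot_ia$ be the chamber of this panel with label $a\in K$. For a word $f=i_1\cdots i_k$ and a sequence $\bar a\in K^k$ \emph{of type $f$}, put
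\[c\cdot\bar a=(\cdots(c\cdot_{i_1}a_1)\cdots)\cdot_{i_k}a_k.\]
This is defined exactly when $f$ prolongs a reduced word for $\tau(c)$ to a reduced word, a condition that does not involve $\bar a$. We then call $c$ a \emph{prefix} of $c\cdot\bar a$. The map $\tau$ identifies the prefixes of a chamber $c$ with the interval $[1,\tau(c)]$ in the right weak order.

For finite $m_{ij}$, each chamber of $\Delta_{ij}$ opposite to the base is reached by one sequence of type $iji\cdots$ and by one of type $jij\cdots$. This defines the \emph{braid map} $K^{m_{ij}}\to K^{m_{ij}}$. Write $\bar a\approx\bar b$ if these sequences of reduced type are connected by applying braid maps to consecutive entries. Whenever both sides are defined,
\begin{equation}\label{eq:braid}
c\cdot\bar a=c\cdot\bar b\iff\bar a\approx\bar b.
\end{equation}
The implication from right to left holds because $\Delta$ realises the blueprint. For the converse, two reduced words for one element of $W$ are connected by braid moves, and a gallery of reduced type is determined by its type and its ends. The same argument shows that, for fixed types, the relation $\approx$ is either empty or the graph of one composition of braid maps.

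If $K$ is a structure, we call the blueprint \emph{definable} if its braid maps are definable in $K$ without parameters.

\begin{theorem}\label{transfer}
Let $K$ be strongly minimal in a countable language, and let $\Delta$ realise a definable blueprint over $K$. Then $\Delta$ is superstable with strongly minimal panels. If $K$ interprets no infinite group, then neither does $\Delta$.
\end{theorem}

Balls around $c_0$ are clearly interpretable in $K$. But an elementary extension of $\Delta$ may contain chambers at infinite distance from $c_0$. The next two lemmas provide coordinates for them.

\begin{lemma}\label{prefix}
For every $r$ there is $k$ such that, for every chamber $c$, the chambers within distance $r$ of $c$ have a common prefix within distance $k$ of $c$.
\end{lemma}

\begin{proof}
We first show that the \emph{prefixes} of $c$ within distance $r$ of $c$ have a common prefix at a distance bounded in terms of $r$. Let $w=\tau(c)$. The map $z\mapsto w^{-1}z$ is an order-reversing bijection $[1,w]\to[1,w^{-1}]$, and it sends these prefixes to elements of length at most $r$. These elements have an upper bound, so they have a join in the weak order \cite[Thm.~3.2.1]{BB}. The join corresponds to a common prefix. Its length is bounded, because $W$ has only finitely many sets of elements of length at most $r$.

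Now suppose that $c$ and $c'$ have a common prefix $g$ at bounded distance from both, and let $c''$ be adjacent to $c'$. The projection $h$ of $c_0$ on the panel containing $c'$ and $c''$ is a prefix of both. By the first paragraph applied to $c'$, the chambers $g$ and $h$ have a common prefix at bounded distance. It is a prefix of $c$ and of $c''$. By induction, $c$ shares a prefix at bounded distance with each chamber of its ball of radius $r$. One more application of the first paragraph finishes the proof.
\end{proof}

Let $(K^*,\Delta^*)$ be a monster model of the two-sorted structure $(K,\Delta)$, with the partial operations $\cdot_i$ in the language. Types and automorphisms of $K^*$ or of $\Delta^*$ refer to their own languages. The \emph{components} of $\Delta^*$ are its classes under connection by finite galleries. An automorphism of one component, or an exchange of two isomorphic components, extends by the identity to an automorphism of $\Delta^*$.

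\begin{lemma}\label{lift}
For each component $\Omega$ there are chambers $h_0,h_1,\ldots\in\Omega$ and a countable set $B_\Omega\subseteq K^*$ such that:
\begin{enumerate}[(a)]
\item every chamber of $\Omega$ has the form $h_r\cdot\bar a$;
\item for every $\sigma\in\Aut(K^*/B_\Omega)$, the rule $h_r\cdot\bar a\mapsto h_r\cdot\sigma(\bar a)$ defines an automorphism of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{prefix} and \eqref{eq:braid} are schemes of first-order statements, so they hold in $\Delta^*$. Fix $h_0\in\Omega$. Let $h_{r+1}$ be a common prefix, at finite distance, of a ball around $h_0$ that has radius at least $r$ and contains $h_r$. Then (a) holds. Write $h_r=h_{r+1}\cdot\bar b_r$, and let $B_\Omega$ be the set of entries of the $\bar b_r$.

By \eqref{eq:braid} and the definability of $\approx$, the rule in (b) is well defined, and $\sigma^{-1}$ gives its inverse. It preserves adjacency, because each $i$-panel has the form $\{h\}\cup h\cdot_iK^*$.
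\end{proof}

We call $\bar a$ a tuple of \emph{coordinates} of $h_r\cdot\bar a$.

\begin{proof}[Proof of Theorem~\ref{transfer}]
\underline{Superstability}. Let $A\subseteq\Delta^*$ have size $\kappa\geq2^{\aleph_0}$. Two chambers with the same type over $\emptyset$, whose components do not meet $A$, are conjugate over $A$. So such chambers have at most $2^{\aleph_0}$ types over $A$.

Suppose that $\Omega$ meets $A$. Let $B$ consist of $B_\Omega$ and of coordinates for the elements of $A\cap\Omega$. By Lemma~\ref{lift}, the type of $h_r\cdot\bar a$ over $A$ is determined by $r$, by the word of $\bar a$ and by $\tp(\bar a/B)$. This gives at most $\kappa$ types for each of at most $\kappa$ components. So the theory is $\kappa$-stable for all $\kappa\geq2^{\aleph_0}$, that is, superstable.

\smallskip\noindent\underline{Panels}.
Consider a panel $\{h\}\cup h\cdot_iK^*$ and a finite set $A$. Take $B$ as above, adding coordinates of $h$. The chambers $h\cdot_ia$ with $a\notin\acl(B)$ are all conjugate over $A$. So an $A$-definable subset of the panel is countable or cocountable, and by saturation it is finite or cofinite.

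\smallskip\noindent\underline{Groups}.
Let $G=X/E$ be an infinite group interpreted over a small model $N\prec\Delta^*$, where $X\subseteq(\Delta^*)^n$. Call a component \emph{new} if it does not meet $N$. We first prove:
\begin{enumerate}
\item[$(\dagger)$] if $\bar z$ lies in a new component $\Omega$ and $\bar y$ avoids $\Omega$, then $\tp(\bar z/N\bar y)$ is finitely satisfiable in $N$.
\end{enumerate}
Choose $\bar z'\equiv_N\bar z$ whose type over $N\bar y\bar z$ is finitely satisfiable in $N$. Its component $\Omega'$ is new. It avoids $\bar y\bar z$, since a chamber of $\bar y\bar z$ at finite distance from $\bar z'$ would be at finite distance from $N$. Exchanging $\Omega$ and $\Omega'$ takes $\bar z$ to $\bar z'$ and fixes $N\bar y$. This proves $(\dagger)$.

For new $\Omega$, let $G_\Omega$ be the set of elements of $G$ with a representative avoiding $\Omega$. It is a subgroup. Indeed, given two representatives avoiding $\Omega$, we can use $(\dagger)$ to replace by elements of $N$ those entries of a representative of their quotient that lie in $\Omega$.

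Suppose that some element, represented by $\bar x$, is not in $G_\Omega$. Take a coheir sequence $\bar x_0,\dots,\bar x_n$ in $\tp(\bar x/N)$, with corresponding elements $u_j\in G$ and components $\Omega_j$. As above, $\bar x_l$ avoids $\Omega_j$ for $l\neq j$. So $u_l\in G_{\Omega_j}$ for $l\neq j$, while $u_j\notin G_{\Omega_j}$. The product $u_0\cdots u_n$ therefore lies in no $G_{\Omega_j}$. Each of its representatives meets $n+1$ distinct components, which is absurd. Hence $G_\Omega=G$ for all new $\Omega$.

Given a representative meeting a new component $\Omega$, choose an equivalent one avoiding $\Omega$. By $(\dagger)$ we can replace the entries in $\Omega$ of the first by elements of $N$, without changing its class. Repeating this, we see that every element of $G$ has a representative in the components that meet $N$.

By compactness, there is a finite union $Z$ of sets $h_r\cdot(K^*)^k$, taken in these components and for fixed words, such that every element of $G$ has a representative in $Z^n$. Pull back $X$, $E$ and the group law to the corresponding disjoint union of powers of $K^*$. Let $B$ be a small set containing coordinates for $N$ and the sets $B_\Omega$ for the components meeting $N$. The pulled-back relations are definable in $(K^*,\Delta^*)$, and by Lemma~\ref{lift} they are invariant under $\Aut(K^*/B)$. So each of them, and its complement, is a union of types of $K^*$ over $B$. By compactness they are definable in $K^*$. Thus $K^*$ interprets $G$.
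\end{proof}

\section{Applications}\label{sec:app}

Given a diagram $\M$, we let $\Lambda$ consist of $4$ and of the finite labels $m_{ij}\geq4$, and we take $\NN$ as in Section~\ref{sub:sm}. By Remark~\ref{necessity}, only the existence statements of the Main Theorem remain to be proved.

\subsection{Geometries of finite Morley rank}

In a triangle-free diagram, two simple edges with a common vertex span a copy of $A_3$. So item (3) of the Main Theorem is a special case of the next result.

\begin{theorem}\label{geometries}
Suppose that $\M$ has finite labels and that its simple edges are pairwise disjoint. Then there is a geometry of type $\M$ of finite Morley rank, with strongly minimal panels, that interprets no infinite group.
\end{theorem}

\begin{proof}
By Theorem~\ref{sm} and Remark~\ref{pencils}, it is enough to define in $\NN$ a geometry of type $\M$ whose panels are in definable bijection with pencils of $\Pi$. Here a pencil is the set of neighbours of a vertex.

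Call the two ends of a simple edge \emph{partners}. For partners $i,j$, let one of $C_i,C_j$ be the set of points of $\Pi$ and the other the set of lines. If $i$ has no partner, let $C_i=D$. Call an edge \emph{heavy} if its label is at least $4$. For each heavy edge $\{i,k\}$, assign side $0$ of $\Gamma_{m_{ik}}$ to one end and side $1$ to the other.

An element of type $i$ is a tuple
\[x_i=\bigl(c_i,(y_{ik})_{\{i,k\}\text{ heavy}}\bigr),\]
where $c_i\in C_i$ and $y_{ik}$ is a vertex of $\Gamma_{m_{ik}}$ of colour $c_i$, on the side assigned to $i$. For $i\neq k$, the elements $x_i$ and $x_k$ are incident:
\begin{enumerate}[(a)]
\item always, if $m_{ik}=2$;
\item when $c_i$ and $c_k$ are adjacent in $\Pi$, if $m_{ik}=3$;
\item when $y_{ik}$ and $y_{ki}$ are adjacent in $\Gamma_{m_{ik}}$, if $m_{ik}\geq4$.
\end{enumerate}

\smallskip\noindent\underline{Panels}.
Let $F=(x_j)_{j\in J}$ be a flag, and let $i\notin J$. The elements $x_i$ incident with $F$ are described as follows. The colour $c_i$ ranges over the pencil of $c_j$ if $i$ has a partner $j\in J$, and over $C_i$ otherwise. For $k\in J$, the entry $y_{ik}$ is the neighbour of $y_{ki}$ of colour $c_i$, which exists and is unique by Theorem~\ref{polygons}(2). The remaining entries are arbitrary vertices of colour $c_i$ on the appropriate sides. So every flag extends to a chamber. If $J=I\setminus\{i\}$, then $x_i\mapsto c_i$ is a bijection from the panel onto a pencil.

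\smallskip\noindent\underline{Residues of rank $2$}.
Let $J=I\setminus\{i,k\}$. If $m_{ik}=2$, the residue is complete bipartite. If $m_{ik}=3$, the colours identify it with $\Pi$. If $m_{ik}\geq4$, then any partner of $i$ or of $k$ lies in $J$. So $c_i$ and $c_k$ range over the pencils of two vertices $v$ and $w$. The elements $x_i$ and $x_k$ are determined by $y_{ik}$ and $y_{ki}$, and these entries identify the residue with $\Gamma_{m_{ik}}(v,w)$, up to the order of $v$ and $w$. This is a generalised $m_{ik}$-gon by Theorem~\ref{polygons}(3).

\smallskip\noindent\underline{Residual connectedness}.
We join any two chambers containing $F$ by a gallery of chambers containing $F$. Such a chamber is specified by its colours $c_i$ for $i\notin J$ and, for each heavy edge $\{i,k\}\subseteq I\setminus J$, by an edge of $\Gamma_{m_{ik}}$ with colours $c_i,c_k$. These edges can be chosen independently of each other.

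First make the colours of the two chambers agree. For partners that are both outside $J$, move in their projective plane. For any other $i\notin J$, move in the $i$-panel. Then correct the chosen edges one at a time. Each correction changes only $x_i$ and $x_k$, so it can be made by a gallery in a generalised $m_{ik}$-gon.
\end{proof}

\begin{corollary}
An irreducible spherical diagram of rank at least $3$ is the type of a geometry of finite Morley rank, with infinite panels and interpreting no infinite group, if and only if it is $B_3$, $H_3$ or $F_4$.
\end{corollary}

\begin{proof}
These diagrams are trees, and the three listed are the only ones without $A_3$. Apply Theorem~\ref{geometries} and Remark~\ref{necessity}.
\end{proof}

\subsection{Buildings without infinite groups}

Let $D_0=D\setminus\{e\}$, with the structure induced by $\NN$. The conclusions of Theorem~\ref{sm} hold for $D_0$ as well.

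\begin{lemma}\label{labelled}
For each $m\in\Lambda\cup\{3\}$ there is a generalised $m$-gon labelled by $D_0$ whose braid map is definable in $D_0$ without parameters.
\end{lemma}

\begin{proof}
Take $\Pi$ with base chamber $(e,o)$ for $m=3$. For $m\geq4$ take $\Gamma_m(o,o)$, based at the edge from $g_m$ to its neighbour of colour $e$. By Remark~\ref{pencils}, the panels are in uniformly definable bijection with $D$. The projection of the base chamber on a panel is definable from the panel. Compose each bijection with the transposition of $D$ that moves the image of this projection to $e$. The result is a definable labelling by $D_0$.
\end{proof}

\begin{theorem}\label{nogroup}
If $\M$ contains none of $A_3$, $B_3$, $H_3$, then there is a superstable building of type $\M$, with strongly minimal panels, that interprets no infinite group.
\end{theorem}

\begin{proof}
Use Lemma~\ref{labelled} for the finite labels $m_{ij}\geq3$, products for the label $2$, and trees for the label $\infty$. This is a definable blueprint over $D_0$. Every spherical subdiagram of rank $3$ is reducible, so Fact~\ref{blueprints} gives a building realising it. Apply Theorems~\ref{sm} and~\ref{transfer}.
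\end{proof}

\subsection{Buildings of arbitrary type}

\begin{theorem}\label{alltypes}
If $\M$ does not contain $H_3$, then there is a superstable building of type $\M$ with strongly minimal panels.
\end{theorem}

\begin{proof}
By Theorem~\ref{sm} and Fact~\ref{hrushovski}(2), there is a strongly minimal structure $K$, in a countable language, that expands both an algebraically closed field and a model of the theory of $D_0$. We define a blueprint over $K$. For finite $m_{ij}\geq5$ we use Lemma~\ref{labelled}, and for $m_{ij}=\infty$ we use a tree.

Orient each edge labelled $4$. Then each pair with $m_{ij}\in\{2,3,4\}$ is a Dynkin diagram. For such a pair take the building $G/B$ of the simply connected Chevalley group over $K$, with root elements $x_i(a)$ and the standard representatives $n_i$ of the simple reflections. Give it the natural labelling (cf.~\cite[Ch.~7]{ronan}), in which the sequence $(a_1,\dots,a_k)$ of reduced type $i_1\cdots i_k$ leads to the chamber
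\[x_{i_1}(a_1)n_{i_1}\cdots x_{i_k}(a_k)n_{i_k}B.\]
Its braid map is definable in the field without parameters. For $m_{ij}=2$ this is the product labelling.

An irreducible spherical subdiagram of rank $3$ is $A_3$ or $B_3$, so its labels lie in $\{2,3,4\}$. The restriction of the blueprint to it is realised by the natural labelling of the building of the corresponding Chevalley group of rank $3$. By Fact~\ref{blueprints} the whole blueprint is realised by a building, and Theorem~\ref{transfer} applies.
\end{proof}

Theorems~\ref{alltypes}, \ref{nogroup} and~\ref{geometries}, together with Remark~\ref{necessity}, prove the Main Theorem.

\end{document}
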